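# Twistor spaces with a single fundamental divisor: algebraic dimension two over $5\mathbb{CP}^2$, and new Moishezon spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a twistor space of algebraic dimension two over $5\mathbb{CP}^2$. We also construct, for every $n\ge5$, a Moishezon twistor space over $n\mathbb{CP}^2$ whose half-anticanonical system has exactly one member. This answers existence questions of Honda–Kreußler and of Honda.

## 1. Introduction

Let $Z$ be the twistor space of a self-dual metric on $n\mathbb{CP}^2$. Write $a(Z)$ for its algebraic dimension and $F=K_Z^{-1/2}$. Members of $|F|$ are called fundamental divisors. The spaces with $h^0(F)\ge2$ are well understood, and two basic questions concern the remaining ones.

**Algebraic dimension two.** For $n\ge5$ the values $a(Z)=0,1,3$ all occur (see [HK]). The value $2$ occurs for $n=4$, by Campana and Kreußler [CK2]. Examples with $n\ge5$ and $h^0(F)=2$ were claimed in [F]. However, Honda and Kreußler [HK] proved that $n\ge5$ and $a(Z)=2$ force $h^0(F)\le1$. They left open whether any twistor space with $n\ge 5$ and $a(Z)=2$ exists.

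**Moishezon spaces.** Examples come from the work of LeBrun [L1], Joyce [J], Campana–Kreußler [CK1] and Honda [H2]. Building on these and on [Kr], Honda [H4] completed the classification of Moishezon twistor spaces with $h^0(F)\ge2$. No example with $h^0(F)\le1$ was known. Whether one exists is the open entry in his classification table [H4, §1.1].

Both questions have positive answers.

**Theorem A.** *There is a twistor space $Z$ over $5\mathbb{CP}^2$ for which*
$$\bigoplus_{m\ge0}H^0(Z,mF)=\mathbb C[x,y,z]$$
*is a polynomial ring on generators of degrees $1,3,4$. In particular $a(Z)=2$, and $Z\dashrightarrow\mathbb P(1,3,4)$ is an algebraic reduction.*

Thus all four algebraic dimensions occur over $5\mathbb{CP}^2$.

**Theorem B.** *For every $n\ge5$ there is a Moishezon twistor space over $n\mathbb{CP}^2$ with $h^0(F)=1$.*

The range is optimal, because Moishezon twistor spaces with $n\le4$ have $h^0(F)\ge2$. We do not decide whether $a(Z)=2$ occurs for $n\ge6$, or whether $|F|$ can be empty on a Moishezon twistor space.

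As in [H2], we control $Z$ by prescribing a surface $S\in|F|$. Our surfaces have no anticanonical curve, so there is no pencil of fundamental divisors to work with. Instead we lift pluri-anticanonical sections from $S$ to $Z$. Theorem A also requires control of the first-order neighbourhood of $S$, which we obtain from a refinement of Donaldson–Friedman gluing.

**Conventions.** A bar denotes the image under the real structure, and the degree of a divisor is its intersection number with a twistor line. We use the standard facts that $H^1(\mathcal O_Z)=0$ and that a real divisor of degree $2m$ lies in $|mF|$. Consequently every meromorphic function on $Z$ is a quotient of two sections of some $mF$ (see [P] and [H4, §1.1]).

## 2. The first-order neighbourhood of a fundamental divisor

Let $S$ be a smooth compact surface in a threefold $Z$, with $N_{S/Z}\cong K_S^{-1}$. Write $F=\mathcal O_Z(S)$, and let $x\in H^0(F)$ define $S$. The sequence $0\to\Theta_S\to\Theta_Z|_S\to N_{S/Z}\to0$ has an extension class
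$$\omega\in H^1(\Theta_S\otimes K_S)=H^1(\Omega^1_S),$$
well defined up to a nonzero scalar. For twistor spaces of scalar-flat Kähler surfaces, the analogous class is the Kähler class (cf. [L2]).

**Lemma 2.1.**

(a) *$\omega\cdot K_S=0$.*

(b) *For a smooth connected curve $C\subset S$, the number $\omega\cdot C\in H^1(K_C)=\mathbb C$ is the extension class of*
$$0\to N_{C/S}\to N_{C/Z}\to F|_C\to0 .$$

(c) *Let $C_1,\dots,C_k\subset S$ be a chain of smooth rational curves, and let $t$ be a section of $F$ on $\{x^2=0\}$ near the chain. Suppose that the divisor of $t|_S$ is a reduced nodal chain $C_0+C_1+\dots+C_{k+1}$, where $C_0$ and $C_{k+1}$ are germs of curves. At the node $n_i=C_{i-1}\cap C_i$ write $dt=\lambda_i\,dx$. Then there is a constant $c\neq0$ with*
$$\omega\cdot C_i=c\,(\lambda_{i+1}-\lambda_i)\qquad(1\le i\le k).$$

*Proof.* (a) The class $c_1(F|_S)\in H^1(\Omega_S^1)$ lifts to $H^1(\Omega^1_Z|_S)$. It is therefore killed by the connecting map $H^1(\Omega^1_S)\to H^2(K_S)$, which is cup product with $\pm\omega$.

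(b) The map $\Theta_S\otimes K_S\to N_{C/S}\otimes K_S$ is the restriction map $\Omega^1_S\to K_C$.

(c) Along $C_i$, the map $(dt-\lambda_i\,dx)/d(t|_S)$ splits the sequence in (b) away from $n_{i+1}$. The same expression with $\lambda_{i+1}$ splits it away from $n_i$. The difference of these splittings is $\lambda_{i+1}-\lambda_i$ times the Poincaré residue on $C_i$ of the 2-form $(t|_S)^{-1}$.

This residue is a 1-form with simple poles at $n_i$ and $n_{i+1}$. Its class in $H^1(K_{C_i})$ is its residue at $n_i$. That number is independent of $i$, by the residue theorem and the antisymmetry of double residues. ∎

Let $S_0=\mathbb P^1\times\mathbb P^1$, with coordinates $(w,\zeta)$ and real structure
$$(w,\zeta)\mapsto(-1/\bar w,\ 1/\bar\zeta).$$
An *admissible surface of level $n$* is obtained from $S_0$ by blowing up, $n$ times in succession, a conjugate pair $p,\bar p$ with $|\zeta(p)|\ne1$. Infinitely near points are allowed. We write $\ell$ for the class of a fibre of $\zeta$.

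Such a surface $S$ is *realised* in a twistor space $Z$ over $n\mathbb{CP}^2$ if:

- $S$, with its real structure, is a real member of $|F|$;
- some fibre of $\zeta$ is a twistor line;
- $H^2(Z,\Theta_Z(-S))=0$.

A twistor line has normal bundle $\mathcal O(1)^{\oplus2}$, so $\omega\cdot\ell\ne0$ by Lemma 2.1(b). We define the *area* of a class $G\in\operatorname{Pic}S$ by
$$A(G)=\frac{\omega\cdot(G+\bar G)}{2\,\omega\cdot\ell}=\operatorname{Re}\frac{\omega\cdot G}{\omega\cdot\ell}.$$
The first expression extends holomorphically to small deformations of $(Z,S)$, real or not. We call $G$ *adjustable* if there is a holomorphic one-parameter deformation of $Z$, containing the constant family $S$, along which $A(G)$ has nonzero derivative.

**Lemma 2.2.** *An admissible surface of level one, with exceptional curves $G,\bar G$, can be realised so that $A(G)=\frac12$ and $G$ is adjustable.*

*Proof.* All such surfaces are isomorphic, compatibly with the real structure and the ruling. The twistor space of $\mathbb{CP}^2$ is
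$$\mathbb F=\{a_1b_1+a_2b_2+a_3b_3=0\}\subset\mathbb P^2\times\mathbb P^2,$$
with real structure $(a,b)\mapsto(\bar b,\bar a)$ and $F=\mathcal O(1,1)$. Serre duality and Akizuki–Nakano vanishing give
$$H^2(\Theta_{\mathbb F}\otimes F^{-1})^*=H^1(\Omega^1_{\mathbb F}\otimes F^{-1})=0.\tag{1}$$

For $s$ near $1$, put $x=a_1b_1-s\,a_3b_3$. The surfaces $\{x=0\}$ are sextic del Pezzo surfaces, and they form a trivial family. Let $e_1,e_2,e_3$ be the coordinate points of $\mathbb P^2$. For $s=1$, the map $(w,\zeta)=(\sqrt2\,a_1/a_2,\ a_1/a_3)$ is a real blow-down to $S_0$. It contracts $G=\{b=e_1\}$ and $\bar G=\{a=e_1\}$. The fibre $\zeta=1$ is the twistor line $\{a_1=a_3,\ b_1=b_3\}$.

Apply Lemma 2.1(c) to $t=a_3b_3$ and the fibre $\{\zeta=0\}=\{a=e_3\}+G$. The successive nodes are $(e_3,e_2)$, $(e_3,e_1)$, $(e_2,e_1)$. The corresponding values of $\lambda$ are $-1/s$, $-1/(1+s)$, $0$. Hence
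$$\frac{\omega\cdot G}{\omega\cdot\ell}=\frac{s}{1+s}.$$
Exchanging $a$ and $b$ gives the same value for $\bar G$. So $A(G)=s/(1+s)$. ∎

## 3. Gluing with a prescribed divisor

**Proposition 3.1.** *Let $S$ be realised in $Z$, and let $\beta:S'\to S$ be an admissible blow-up at $p,\bar p$. Then $S'$ can be realised with area function $A'$ arbitrarily close to $A\circ\beta_*$. If a class $G$ is adjustable, we can also arrange that $A'(\beta^*G)=A(G)$ and that $\beta^*G$ is adjustable.*

With Lemma 2.2, this shows that **every admissible surface of level $n\geq 1$ is realised**.

*Proof.* **Step 1: the singular pair.** Let $L$ be the twistor line through $p$ and $\bar p$. It is disjoint from a fibre of $\zeta$, and $\zeta(p)\ne\zeta(\bar p)$, so $L\not\subset S$. Since $S\cdot L=2$, it meets $S$ transversally at $p$ and $\bar p$.

In $\mathbb F$, the divisors $D=\{a_1=0\}$ and $\bar D=\{b_1=0\}$ meet along a twistor line $L'$. Each is the Hirzebruch surface of degree one, with $L'$ as a section of square $+1$.

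Let $\beta_1:Z_1\to Z$ and $\beta_2:Z_2\to\mathbb F$ be the blow-ups of $L$ and $L'$. Identify the two exceptional quadrics by a real isomorphism exchanging the rulings, and put $X=Z_1\cup_QZ_2$. The strict transform of $S$ is $S'$, and it meets $Q$ in its exceptional curves $e,\bar e$. We choose the identification so that $e=D\cap Q$ and $\bar e=\bar D\cap Q$. Then
$$\Sigma=S'\cup D\cup\bar D$$
is a real Cartier divisor on $X$, transversal to $Q$.

We use the Donaldson–Friedman theorem [DF, §§4–6] in its version for pairs ([KP], [H1]; see also [FP, §2]). It states the following.

> Suppose $H^2(\Theta_X(-\log\Sigma))=0$. Then the Kuranishi family $(\mathcal X,\mathcal S)\to T$ of $(X,\Sigma)$ has smooth base and carries a real structure. Along $Q$ it has the local form $uv=\tau$, for a real coordinate $\tau$ on $T$. The hypersurface $T_0=\{\tau=0\}$ parametrises the locally trivial deformations and has tangent space $H^1(\Theta_X(-\log\Sigma))$. The fibres over small real points with $\tau>0$ are twistor spaces over $(n+1)\mathbb{CP}^2$. Their twistor lines include the small real deformations of any given twistor line of $Z$ other than $L$.

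**Step 2: vanishing.** Let $\mathcal T\subset\Theta_X$ be the logarithmic tangent bundle of $X$. Near $Q$ it is generated by $u\partial_u-v\partial_v$ and the coordinate fields along $Q$. We have $\Theta_X/\mathcal T\cong\mathcal O_Q$, and there is an exact sequence
$$0\to\Theta_{Z_2}(-\log Q)(-Q)\to\mathcal T\to\Theta_{Z_1}(-\log Q)\to0.$$
Twist it by $-\Sigma$, noting that $\Sigma|_{Z_1}=\beta_1^*F$ and $\Sigma|_{Z_2}=\beta_2^*F-2Q$.

For the right-hand term, $R\beta_{1*}\Theta_{Z_1}(-\log Q)=\ker(\Theta_Z\to N_{L/Z})$. The bundle $N_{L/Z}\otimes F^{-1}=\mathcal O(-1)^{\oplus2}$ has no cohomology. So $H^2$ of the twisted term equals $H^2(\Theta_Z(-S))=0$.

For the left-hand term, $K_{Z_2}=-2\beta_2^*F+Q$. So $H^2$ of the twisted term is dual to $H^1(\Omega^1_{Z_2}(\log Q)\otimes\beta_2^*F^{-1})$. This vanishes by (1), since $R\beta_{2*}\Omega^1_{Z_2}(\log Q)=\Omega^1_{\mathbb F}$.

As $H^2(\mathcal O_Q(-e-\bar e))=0$, we conclude that
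$$H^2(\mathcal T(-\Sigma))=0,\qquad H^2(\Theta_X(-\Sigma))=0.\tag{2}$$

Next consider
$$0\to\Theta_D(-e)\oplus\Theta_{\bar D}(-\bar e)\to\Theta_\Sigma\to\Theta_{S'}(-\log(e+\bar e))\to0.$$
The first term has no $H^2$, because $\Omega^1_D\otimes K_D(e)$ is negative on a general member of $|e|$. The last term has the same cohomology as $\Theta_{S'}$, because $e$ and $\bar e$ are $(-1)$-curves on $S'$. Since $S'$ is rational, $H^2(\Theta_{S'})=0$. Thus $H^2(\Theta_\Sigma)=0$, and $H^1(\Theta_\Sigma)\to H^1(\Theta_{S'})$ is onto.

Combining this with (2) and the sequence
$$0\to\Theta_X(-\Sigma)\to\Theta_X(-\log\Sigma)\to\Theta_\Sigma\to0$$
gives
$$H^2(\Theta_X(-\log\Sigma))=0,\qquad H^1(\Theta_X(-\log\Sigma))\twoheadrightarrow H^1(\Theta_{S'}).\tag{3}$$

**Step 3: keeping the divisor fixed.** The total space $\mathcal S$ is smooth. Its divisor $\{\tau=0\}$ has three components $\mathcal S_1,\mathcal D,\bar{\mathcal D}$, which deform $S',D,\bar D$. The last two are $\mathbb P^1$-bundles whose normal bundles have degree $-1$ on the rulings.

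By [FN] we can blow $\mathcal D$ and $\bar{\mathcal D}$ down along these rulings. The result is a smooth family $\mathcal S'\to T$ that restricts to $\mathcal S_1$ over $T_0$. Let $\kappa$ be its classifying map to the smooth Kuranishi space of $S'$, chosen compatibly with the real structures. By (3), $(\kappa,\tau)$ is a submersion at the origin. Hence there are arbitrarily small real points $b\in T$ with $\kappa(b)=0$ and $\tau(b)>0$.

For such $b$, the twistor space $\mathcal X_b$ contains $S'$ as a real divisor of degree two, hence as a member of $|F|$. A fibre of $\zeta$ that is a twistor line of $Z$ deforms to a real fibre, which is a twistor line of $\mathcal X_b$. The relative tangent sheaf of $\mathcal X\to T$ is locally free and restricts to $\mathcal T$ on $X$. So (2) and semicontinuity give $H^2(\Theta_{\mathcal X_b}(-S'))=0$. Thus $S'$ is realised.

**Step 4: areas.** The line bundle $N_{\mathcal S/\mathcal X}\otimes K_{\mathcal S/T}$ descends to $\mathcal S'$ after a twist by multiples of $\mathcal D$ and $\bar{\mathcal D}$. The descended bundle is trivial on one fibre. The fibres are rational surfaces, so it is trivial after shrinking $T$. Hence the classes $\omega_b$ can be normalised holomorphically on $\mathcal S\setminus(\mathcal D\cup\bar{\mathcal D})$.

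Smooth curves $H\subset S\setminus\{p,\bar p\}$ with $H^1(N_{H/S})=0$ generate $\operatorname{Pic}S$, and they deform with the family. By Lemma 2.1(b), $A_b(\beta^*H)$ is holomorphic in $b$ and equals $A(H)$ at $b=0$. Lemma 2.1(a) then gives
$$2A_b(e)=2A_b(\bar e)=-A_b(\beta^*K_S)\longrightarrow0.$$
This proves that $A_b\to A\circ\beta_*$.

Finally, suppose $G$ is adjustable. In the given deformation of $Z$, the line $L$ deforms uniquely through $p$ and $\bar p$, since $N_{L/Z}(-p-\bar p)=\mathcal O(-1)^{\oplus2}$. Performing Step 1 in this family gives a tangent vector to $T_0$ on which $d\kappa=0$ and $dA(\beta^*G)\neq0$. Therefore $(\kappa,\tau,A(\beta^*G))$ is a real submersion, and we can choose $b$ with $A_b(\beta^*G)=A(G)$. A disc through $b$ in $\kappa^{-1}(0)$ on which $A(\beta^*G)$ is a coordinate shows that $\beta^*G$ is adjustable. ∎

## 4. The twistor space of Theorem A

On $S_0$ consider the real curve $C=\{\zeta=w^2\}$ and the lines
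$$B_1=\{w=\tfrac12\},\qquad B_3=\{\zeta=\tfrac14\},\qquad M=\{w=-\tfrac12\}.$$
We keep the same names for strict transforms. Perform the following five blow-ups, each together with its conjugate.

| Centre | Exceptional curve |
|---|---|
| $(-2,\frac14)=B_3\cap\bar B_1$ | $G$ |
| $(\frac12,\frac14)=C\cap B_3\cap B_1$ | $B_2$ |
| $C\cap B_2$ | $E$ |
| $(-\frac12,\frac14)=C\cap B_3\cap M$ | $B_4$ |
| $C\cap B_4$ | $E'$ |

The result is an admissible surface $S$ of level five. On it $C^2=-4$, and
$$B=B_1+B_2+B_3+B_4$$
is a chain with self-intersections $(-2,-2,-3,-2)$. The curves $C$, $B$, $\bar B$ are pairwise disjoint. Among their components, the $(-1)$-curve $E$ meets $C$ and $B_2$, and the $(-1)$-curve $M$ meets $B_4$ and $\bar B_3$.

Only the first pair of centres lies off $C$, so
$$-K_S-C\sim\ell-G-\bar G.\tag{4}$$

**Proposition 4.1.** *The surface $S$ is realised in a twistor space $Z$ over $5\mathbb{CP}^2$ with*
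$$\omega\cdot C=0,\tag{5}$$
$$\omega\cdot(B_k+\dots+B_{j-1})\ne0\quad\text{for }k\in\{1,2,3\},\ j\in\{4,5\}.\tag{6}$$

*Proof.* Start with Lemma 2.2 and apply Proposition 3.1 four times, keeping $A(G)=\frac12$. Then (5) follows from (4) and Lemma 2.1(a).

On the level-one surface, $G+B_3\sim\ell$, and $G+B_3+B_1$ together with its conjugate is anticanonical. So there $A(B_3)=\frac12$ and $A(B_1)=-1$. On $S$, the areas of $B_1,\dots,B_4$ can therefore be made arbitrarily close to $-1,0,\frac12,0$. Each sum in (6) then has area close to $\pm\frac12$. ∎

We fix this $Z$ until the end of §6.

**Two pluri-anticanonical curves.** On $S_0$ we have
$$2C+(B_1+2B_3)+(\bar B_1+2\bar B_3)\in|-3K|,$$
$$2C+(B_1+3B_3+M)+(\bar B_1+3\bar B_3+\bar M)\in|-4K|.$$
Blowing up a point of multiplicity $\mu$ on a member of $|-mK|$ gives the exceptional curve the coefficient $\mu-m$. At the five centres, the multiplicities are $3,5,4,4,3$ for the first divisor and $4,6,4,6,4$ for the second. We obtain sections $y_0\in H^0(-3K_S)$ and $z_0\in H^0(-4K_S)$ with
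$$\begin{aligned}(y_0)&=2C+(B_1+2B_2+2B_3+B_4+E)+\text{conj.},\\ (z_0)&=2C+(B_1+2B_2+3B_3+2B_4+M)+\text{conj.},\end{aligned}\tag{7}$$
where "conj." is the conjugate of the bracket. Their common zero set is $C\cup B\cup\bar B$.

Let $\pi:S\to S^\flat$ contract $C$, $B$ and $\bar B$ to three cyclic quotient singularities.

**Lemma 4.2.** *$H^1(S^\flat,\pi_*\mathcal O_S(-mK_S))=0$ for all $m\ge0$.*

*Proof.* We have $-K_S=P+N$, where $P=\pi^*(-K_{S^\flat})$ and
$$N=\tfrac12C+\tfrac1{11}(2B_1+4B_2+6B_3+3B_4)+\tfrac1{11}(2\bar B_1+4\bar B_2+6\bar B_3+3\bar B_4).$$
The class $P$ is represented by the effective divisor $\frac13(y_0)-N$. Its only non-contracted components are $E$ and $\bar E$, and
$$P\cdot E=1-\tfrac12-\tfrac4{11}>0.$$
So $-K_{S^\flat}$ is nef and big. Since $N\ge0$, we have $\pi_*\mathcal O_S(-mK_S)=\mathcal O_{S^\flat}(-mK_{S^\flat})$. Now apply Kawamata–Viehweg vanishing on the klt surface $S^\flat$. ∎

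## 5. Lifting sections

Let $U$ be the germ of $S$ along one of $C$, $B$, $\bar B$. Let $\hat U$ be the corresponding germ of the thickening $\{x^5=0\}\subset Z$. A *section of degree $m$* means a section of $mF$.

The singularities of $S^\flat$ are rational. Hence $H^1(U,\mathcal L)=0$ whenever $\mathcal L$ is nef, that is, has nonnegative degree on every compact curve in $U$. Also $H^2(U,\mathcal L)=0$ for every $\mathcal L$.

If $\mathcal L$ is a line bundle on $\hat U$, the obstructions to lifting a section from $U$ to $\hat U$ lie in $H^1(U,\mathcal L\otimes K_S^j)$ for $1\le j\le4$. As $K_S$ is nef on $U$, we obtain two facts:

- sections of degree $\le0$ lift to $\hat U$;
- restriction $\operatorname{Pic}\hat U\to\operatorname{Pic}U$ is bijective.

We will also use the following observation. Suppose all sections of degree $\le m-1$ lift. Then a section of degree $m$ on $\hat U$ that vanishes on $U$ is $x$ times a section on $\hat U$. This follows by expanding successively in powers of $x$.

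**Lemma 5.1.** *Along $C$, all sections lift to $\hat U$. There is a section $u$ of degree two on $\hat U$ such that $u|_U$ has divisor $C$. Every section of positive degree on $\hat U$ has the form $xs'+us''$.*

*Proof.* Line bundles on $U$ are determined by their degree on $C$, so $-2K_S\sim C$ on $U$. Let $u_0$ be the corresponding section.

The first obstruction to lifting $u_0$ lies in $H^1(U,-K_S)$. This group injects into $H^1(C,-K_S|_C)$, since $-K_S-C\sim K_S$ is nef. Local lifts $u_i$ of $u_0$ give local splittings $du_i/du_0$ of the sequence in Lemma 2.1(b). So the obstruction is $\omega\cdot C$, which vanishes by (5). The higher obstructions lie in the groups $H^1(U,jK_S)$ with $j\ge0$, and these vanish.

A section of positive degree on $U$ vanishes on $C$, because $F\cdot C<0$. It is therefore divisible by $u_0$. The remaining assertions follow by induction on the degree. ∎

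**Lemma 5.2.** *Along $B$, all sections of degree $\le4$ lift to $\hat U$. There are sections $t,Y,W$ on $\hat U$, of degrees $1,3,4$, with the following properties.*

(a) *On $U$, their orders along $(B_1,B_2,B_3,B_4)$ are $(1,1,1,1)$, $(2,2,2,1)$ and $(1,2,3,3)$ respectively.*

(b) *Every section of degree $m\in\{1,2,3,4\}$ on $\hat U$ can be written as*
$$\alpha Y+\beta W+h(x,t).$$
*Here $\alpha$ and $\beta$ are sections of degrees $m-3$ and $m-4$, and $h$ is a form of degree $m$ whose coefficients are functions.*

(c) *There are functions $\lambda_1,\dots,\lambda_5$ such that*
$$W\ \text{ divides }\ \prod_{k=1}^3(t-\lambda_kx),\qquad Y\ \text{ divides }\ \prod_{j=4}^5(t-\lambda_jx).$$
*On $B$ these functions are constant, and $\lambda_k\ne\lambda_j$ for $k\le3<j$.*

*The same statements hold along $\bar B$.*

*Proof.* The germ $U$ is isomorphic to the germ of the toric resolution of a cyclic quotient singularity [BHPV, III.5]. Let $B_0$ and $B_5$ be the two noncompact toric curves. Then $B_0+\dots+B_5$ is the divisor of a section $t_0$ of degree one.

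*Construction of the sections.* For $1\le k\le5$, write $t_0=p_kq_k$, where $p_k$ and $q_k$ are sections of line bundles on $U$ with divisors
$$(p_k)=B_0+\dots+B_{k-1},\qquad(q_k)=B_k+\dots+B_5.$$
These line bundles extend uniquely to $\hat U$. We claim that the sections lift as well.

Put $\Delta=B_1+\dots+B_{k-1}$. For $j\ge1$ consider
$$0\to\mathcal O_U(jK_S+B_0)\to\mathcal O_U(jK_S+B_0+\Delta)\to K_\Delta\otimes\mathcal O((j-1)K_S+B_0)\to0.$$
The first term is nef, so it has no $H^1$. If $\Delta\neq0$, the last term has no $H^1$ by Serre duality. Indeed, $\Delta$ is reduced and connected, and the twisting bundle is nef of positive total degree. Thus all obstructions to lifting $p_k$ vanish. The same argument applies to $q_k$.

Denote the lifts by the same letters. Each $t_k=p_kq_k$ is then a section of $F$ lifting $t_0$. Set
$$t=t_1,\qquad Y=p_4p_5,\qquad W=q_1q_2q_3.$$
On $U$, the orders of $Y$ and $W$ along $B_0,\dots,B_5$ are $(2,2,2,2,1,0)$ and $(0,1,2,3,3,3)$. Intersecting these divisors with $B_1,\dots,B_4$ shows that $Y$ and $W$ have degrees three and four. This gives (a).

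*Proof of (c).* Write $t_k=t-\lambda_kx$. The divisibility statements are immediate. Each $\lambda_k$ is constant on the compact connected curve $B$. Both $p_k$ and $q_k$ vanish at the node $B_{k-1}\cap B_k$, so $dt=\lambda_k\,dx$ there. Lemma 2.1(c) and (6) now give $\lambda_k\ne\lambda_j$ for $k\le3<j$.

*Proof of (b) and of liftability.* The sections of degree $m$ on $U$ are generated over $H^0(\mathcal O_U)$ by toric monomials. Let $\sum a_iB_i$ be the divisor of such a monomial. Intersecting with $B_1,\dots,B_4$ shows that $(a_0,a_1,a_2,a_3)$ and $(a_3,a_4,a_5)$ are arithmetic progressions, and that
$$3a_3=a_2+a_4+m.$$
Let $1\le m\le4$, so that $a_3>0$. There are three cases.

- If $a_0,a_5>0$, the monomial is divisible by $t_0$.
- If $a_0=0$, the sequence is $(0,k,2k,3k,7k-m,11k-2m)$ with $k\ge1$. The monomial is divisible by $W|_U$.
- If $a_5=0$, the sequence is $(11k-3m,8k-2m,5k-m,2k,k,0)$ with $k\ge1$, and $k=1$ forces $m\le3$. The monomial is divisible by $Y|_U$.

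By induction on $m$, all sections of degree $\le4$ lift. By the observation preceding Lemma 5.1, a section of degree $m\in\{1,2,3,4\}$ on $\hat U$ then has the form $xs'+ts''+\alpha Y+\beta W$. Iterating on $s'$ and $s''$ gives (b). ∎

**Proposition 5.3.** *The sections $y_0$ and $z_0$ extend to sections $y\in H^0(Z,3F)$ and $z\in H^0(Z,4F)$.*

*Proof.* Let $\mathcal A_m=\pi_*\big(\mathcal O_Z(mF)/x^m\mathcal O_Z\big)$, regarded as a sheaf of abelian groups on $S^\flat$. Then $\mathcal A_0=0$. By Lemmas 5.1 and 5.2, the sequence
$$0\to\mathcal A_{m-1}\xrightarrow{\,x\,}\mathcal A_m\to\pi_*\mathcal O_S(-mK_S)\to0$$
is exact for $1\le m\le4$. Lemma 4.2 and induction give $H^1(\mathcal A_m)=0$ in this range. Hence $H^0(\mathcal A_m)\to H^0(S,-mK_S)$ is onto for $1\le m\le4$. Finally, $H^0(Z,mF)\to H^0(\mathcal A_m)$ is onto because $H^1(\mathcal O_Z)=0$. ∎

## 6. Proof of Theorem A

By (7), the function $\varphi=y_0^4/z_0^3$ on $S$ is nonconstant. Therefore $x,y,z$ are algebraically independent, and $a(Z)\ge2$. To bound $a(Z)$ from above, consider the holomorphic map
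$$\Phi=(y/x^3,\ z/x^4):Z\setminus S\to\mathbb C^2.$$

**Proposition 6.1.** *There is an algebraic curve $\Lambda\subset\mathbb C^2$ such that every fibre of $\Phi$ over $\mathbb C^2\setminus\Lambda$ is compact.*

*Proof.* Suppose a sequence in $\Phi^{-1}(c_1,c_2)$ converges to a point $o\in S$. Along the sequence,
$$y=c_1x^3,\qquad z=c_2x^4.\tag{8}$$
So $y(o)=z(o)=0$, and $o\in C\cup B\cup\bar B$.

Near $o$, trivialise the line bundles and choose holomorphic representatives of the sections from §5. Identities on $\hat U$ then hold up to $O(|x|^5)$. All estimates below are taken along the sequence.

**Case 1: $o\in B$.** The case $o\in\bar B$ is identical. Put $\rho=|x|+|t|$, so that $\rho>0$ and $\rho\to0$. By Lemma 5.2(b),
$$y=\alpha Y+\beta W+O(\rho^3),\qquad z=\alpha'Y+\beta'W+O(\rho^4).\tag{9}$$
Here $\alpha$ and $\beta'$ are functions, hence constant on $B$. Both constants are nonzero:

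- $y_0$ has order one along $B_4$, while $W$ and $t^3$ have order three;
- $z_0$ has order one along $B_1$, while $Y$ and $t^4$ have order at least two.

The section $\alpha'$ has degree one. Applying Lemma 5.2(b) to it gives $\alpha'=O(\rho+|Y|+|W|)$, and in particular $\alpha'(o)=0$. So the coefficient matrix in (9) is invertible at $o$.

By (8), it follows that $Y$ and $W$ are $O(\rho^3)$. Hence $\alpha'=O(\rho)$, and the second equation of (9) improves this to $W=O(\rho^4)$. Lemma 5.2(c) now gives
$$\prod_{k=1}^3\frac{t-\lambda_kx}{\rho}\to0,\qquad\prod_{j=4}^5\frac{t-\lambda_jx}{\rho}\to0.$$
Pass to a subsequence along which $(x/\rho,t/\rho)$ converges to some $(x_*,t_*)\ne(0,0)$. Then $t_*=\lambda_k(o)x_*=\lambda_j(o)x_*$ for some $k\le3<j$. This contradicts Lemma 5.2(c), so Case 1 does not occur.

**Case 2: $o\in C$.** Put $\delta=|x|+|u|^{1/2}$. Repeated use of Lemma 5.1 gives
$$y=h_1x^3+h_2xu+O(\delta^4),\qquad z=h_3x^4+h_4x^2u+h_5u^2+O(\delta^5),$$
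where the $h_i$ are functions on $\hat U$. Let $\eta_i$ be the constant value of $h_i$ on $C$. Since $z_0$ has order exactly two along $C$, we have $\eta_5\neq0$.

The second equation of (8) therefore forces $u=O(|x|^2)$. Along a subsequence, $u/x^2$ converges to some $v\in\mathbb C$. Then
$$(c_1,c_2)=(\eta_1+\eta_2v,\ \eta_3+\eta_4v+\eta_5v^2).$$
These points lie on an algebraic curve $\Lambda$ that does not depend on $o$. ∎

**The algebraic dimension.** By algebraic independence, $\Phi^{-1}(\Lambda)$ is a proper analytic subset of $Z\setminus S$. Every point outside it lies on a connected compact analytic subset of $Z\setminus S$ of positive dimension. For any $s\in H^0(mF)$, the holomorphic function $s/x^m$ is constant on such a subset. So no system $|mF|$ defines a generically finite map. Hence $a(Z)=2$.

**The ring.** We first show that $\mathbb C(\varphi)$ is algebraically closed in $\mathbb C(S)$. Since $S$ is rational, its algebraic closure there is $\mathbb C(\varphi')$ for some $\varphi'$. Write $\varphi=\psi(\varphi')$ with $\psi$ a rational function.

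By (7), the only indeterminacy points of $\varphi$ are $B_2\cap B_3$ and its conjugate. Away from these points, the zero set of $\varphi$ is
$$C\cup(E\cup B_2\cup B_1)\cup(\bar E\cup\bar B_2\cup\bar B_1),$$
and it remains connected when they are removed. So $\psi$ has a single zero. That zero is simple, because $\operatorname{ord}_{B_1}\varphi=1$. Thus $\deg\psi=1$, as claimed.

Now let $s\in H^0(mF)$ have nonzero restriction $s_0$ to $S$. Since $a(Z)=2$, there is a weighted homogeneous relation among $x,y,z,s$, which we may take not divisible by $x$. Restricting it to $S$ shows that $s_0\,(y_0/z_0)^m$ is algebraic over $\mathbb C(\varphi)$, and hence lies in $\mathbb C(\varphi)$. Therefore
$$s_0=\text{const}\cdot y_0^{\,i}\,z_0^{\,j}\prod_{c\ne0}(y_0^4-cz_0^3)^{k_c},$$
a finite product with integer exponents.

Regularity of $s_0$ along $E$, along $M$ and along the curves $\{\varphi=c\}$ shows that all exponents are nonnegative. So $s$ is a polynomial in $y$ and $z$ plus $x$ times a section of $(m-1)F$. Induction on $m$ completes the proof of Theorem A. ∎

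## 7. Proof of Theorem B

We first prove a criterion that depends only on the fundamental divisor. It uses an anticanonical pencil with non-normal members. Such pencils appear in Honda's examples of algebraic dimension one [H3].

**Proposition 7.1.** *Let $Z$ be a twistor space over $n\mathbb{CP}^2$, and let $S\in|F|$ be a smooth rational surface. Suppose that $2D+R\in|-2K_S|$, where $R$ is smooth and $D+R$ is a reduced connected simple normal crossing divisor. If $D$ supports an effective divisor $H$ with $H^2>0$, then $Z$ is Moishezon.*

*Proof.* **Step 1: a pencil.** Let $I$ be the ideal sheaf of $D$ in $Z$. There are exact sequences
$$0\to\mathcal O_Z\xrightarrow{\,x\,}F\otimes I\to\mathcal O_S(-K_S-D)\to0,$$
$$0\to F\otimes I\xrightarrow{\,x\,}F^{2}\otimes I^2\to\mathcal O_S(-2K_S-2D)\to0.$$
The group $H^1(S,-K_S-D)$ is dual to $H^1(S,-D-R)$, which vanishes because $D+R$ is reduced and connected. Hence $H^1(F\otimes I)=0$. So there is a section $y\in H^0(F^2\otimes I^2)$ whose restriction to $S$ has divisor $2D+R$.

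**Step 2: its general member.** Locally $I=(x,d)$, where $d=u$ or $d=uv$ in suitable coordinates $(u,v,x)$. We can write
$$y=\alpha d^2+\beta xd+\gamma x^2,$$
where $\alpha|_S$ is an equation of $R$.

The blow-up $\tilde Z$ of $I$ is given locally by $\xi x=\eta d$, with $[\xi:\eta]\in\mathbb P^1$. It is smooth except at the point $\xi=0$ over each node of $D$. The strict transform of $S$ is $\{\eta=0\}\cong S$. The members $y=cx^2$ of the pencil transform to
$$V_c:\quad\alpha\xi^2+\beta\xi\eta+(\gamma-c)\eta^2=0.$$
The base locus is the smooth curve $R\subset\{\eta=0\}$. Each $V_c$ cuts out $R$ on $\{\eta=0\}$ scheme-theoretically, so it is smooth along $R$. By Bertini's theorem, a general member $V=V_c$ is smooth and misses the singular points of $\tilde Z$.

**Step 3: intersection numbers.** Let $D_i$ be the components of $D$, and let $E_i\subset\tilde Z$ be the $\mathbb P^1$-bundle over $D_i$. Put $\tilde D_i=E_i|_V$. This divisor pushes forward to $2D_i$.

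For $i\ne j$, the surfaces $E_i$ and $E_j$ meet in the fibres over $D_i\cap D_j$, transversally where $\tilde Z$ is smooth. The surface $V$ has degree two on these fibres. Thus
$$\tilde D_i\cdot\tilde D_j=2D_i\cdot D_j\quad(i\ne j),\qquad \tilde D_i\cdot R=D_i\cdot R,$$
where the left sides are computed on $V$ and the right sides on $S$.

The divisor of $x$ on $V$ is $\sum_j\tilde D_j+R$. Therefore
$$\Big(\sum_j\tilde D_j+R\Big)\cdot\tilde D_i=2F\cdot D_i=(2D+R)\cdot D_i,$$
and it follows that $\tilde D_i^2=2D_i^2$.

If $H=\sum h_iD_i$, the effective divisor $\tilde H=\sum h_i\tilde D_i$ thus has $\tilde H^2=2H^2>0$. So $\tilde H$ is big on some connected component $V'$ of $V$. Since $\tilde H$ is supported in the divisor of $x$, the bundle $F$ is big on $V'$.

**Step 4: conclusion.** Resolve $y/x^2$ to a holomorphic map $f:Z^*\to\mathbb P^1$. Its general fibre is bimeromorphic to $V_c$. Choose $c$ very general, so that base change holds at $c$ for all the sheaves $f_*(mF)$. By Serre's theorem on $\mathbb P^1$, sections of $mF$ on this fibre extend to sections of $mF\otimes f^*\mathcal O(k)$ for $k\gg0$.

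Taking ratios gives two meromorphic functions on $Z$ that are algebraically independent on $V'$. Together with $y/x^2$, they show that $a(Z)=3$. ∎

**The surfaces.** On $S_0$, the real curve $C=\{\zeta=w^2\}$ is tangent to $R_1=\{\zeta=0\}$ at the origin, and $2C+R_1+\bar R_1\in|-2K|$. For $n\ge5$, perform the following blow-ups, each together with its conjugate.

1. Blow up the origin, with exceptional curve $R_2$.
2. Blow up the common point of $C$, $R_1$ and $R_2$, with exceptional curve $D_1$.
3. Blow up a point of $D_1$ not on $C\cup R_1\cup R_2$, with exceptional curve $G$.
4. For $i=2,\dots,n-2$, blow up $C\cap D_{i-1}$, with exceptional curve $D_i$.

The result is an admissible surface $S$ of level $n$. The multiplicities of the bi-anticanonical divisor at the successive centres are $3,4,2,4,\dots,4$. Hence $2D+R\in|-2K_S|$, where
$$D=C+\sum_{i=1}^{n-2}(D_i+\bar D_i),\qquad R=R_1+R_2+\bar R_1+\bar R_2.$$
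The curve $D$ is a chain. The four components of $R$ are disjoint, and two of them are attached to each end of the chain.

After the third pair of blow-ups we have $C^2=0$, $D_1^2=-2$ and $C\cdot D_1=1$, so $(2C+D_1)^2=2$. The total transform $H$ of $2C+D_1$ on $S$ is supported on $D$ and has $H^2=2$.

By Lemma 2.2 and Proposition 3.1, $S$ is realised in a twistor space $Z$ over $n\mathbb{CP}^2$. By Proposition 7.1, $Z$ is Moishezon.

It remains to compute $h^0(F)$. On $S$ we have $C^2=6-2n$, so $-K_S\cdot C=8-2n<0$. Every anticanonical curve would therefore contain $C$. But $-K_S-C\sim\ell-G-\bar G$ is not effective, because $G$ and $\bar G$ lie in different fibres of $\zeta$. Thus $H^0(S,-K_S)=0$. The sequence
$$0\to\mathcal O_Z\to F\to K_S^{-1}\to0$$
gives $h^0(F)=1$. This proves Theorem B. ∎
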